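\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\germs}{\mathcal{C}}

\title[An elementary proof of the 1:3 ratio theorem]{An elementary proof of the 1:3 ratio theorem for rolling spheres}
\author{Claude}
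\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The distribution describing two round spheres of unequal radii that roll without slipping or twisting has local symmetry algebra $\so(3)\oplus\so(3)$, except when the radii are in the ratio 1:3, where the algebra is the split real form of $\mathrm{G}_2$. We prove this theorem by solving the symmetry equations directly. A nilpotency argument shows that every local solution is a sum of matrix coefficients of $\SU(2)\times\SU(2)$, and the problem then reduces to deciding when two explicit polynomials are proportional. All ratios are treated at once. The proof needs no Tanaka prolongation, Cartan connection, split-octonions, or prior construction of $\mathrm{G}_2$.
\end{abstract}

\maketitle

\section{Introduction}

Two balls rolling on each other form one of the most familiar nonholonomic systems, and they have an evident six-dimensional group of symmetries, since either ball can be rotated. The following theorem, which Bor and Montgomery \cite{BM} credit to Bryant, says exactly when there are more.

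\begin{theorem*}
Let $M$ be the $5$-manifold of configurations of two round $2$-spheres of radii $r_0\neq r_1$ in tangential contact, and let $D$ be the rank $2$ distribution on $M$ describing rolling without slipping or twisting. Let $\fs$ be the Lie algebra of germs, at any given point of $M$, of smooth vector fields preserving $D$.

If $r_0/r_1\in\{3,\frac13\}$, then $\fs$ is the split real form of the simple Lie algebra of type $\mathrm{G}_2$. Otherwise, $\fs\cong\so(3)\oplus\so(3)$.
\end{theorem*}

Earlier arguments are of two kinds. Some begin with a model of $\mathrm{G}_2$ and find the rolling spheres inside it, by means of root vectors \cite{BM} or split-octonions \cite{Ag,BM,BH}. These produce the extra symmetries but give no upper bound on $\fs$; Bor and Montgomery point out that they do not know how to get one without the methods of Cartan \cite{Ca} or Tanaka \cite{Ta}. Others compute an invariant of the distribution and rely on the general theory of $(2,3,5)$-distributions to interpret it, as in the work of Zelenko \cite{Ze}, An and Nurowski \cite{AN}, and Hwang and The \cite{HT}. The full statement is proved by The \cite[Theorem 5.1]{Th} using the normal Cartan connection. Erickson \cite{Er} proves it by building $\mathrm{G}_2$ as a Tanaka prolongation, studying its maximal compact subgroup, and excluding intermediate symmetry algebras; his proof also gives a kinematic interpretation of the ratio.

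Our approach is to compute $\fs$ from its definition. Put $a=1/r_0$ and $b=1/r_1$. A symmetry is determined by two functions $f,g$ on $\SO(3)\times\SO(3)$ satisfying
\[Xg=0,\qquad Yf=0,\qquad Xf=Yg,\]
where $X$ and $Y$ are complex left-invariant vector fields representing the rolling directions. These equations give $X^4f=Y^4g=0$, which forces $f$ and $g$ to lie in a finite-dimensional representation of $\mathfrak{sl}_2\C\oplus\mathfrak{sl}_2\C$. In the polynomial model of an irreducible representation, the first two equations determine $f$ and $g$ up to scale. The third then allows the rotations and, up to exchanging the spheres, just one further representation. That representation has dimension $8$, and it occurs precisely when
\[b^2-3a^2=\pm2ab,\]
that is, when $b=3a$. Finally, one symmetry with a nonzero real eigenvalue shows that the resulting $14$-dimensional algebra is simple and noncompact.

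The tools are not new. Solving invariant equations one representation at a time is the usual Peter--Weyl method. The closest work in this spirit is that of Gregorovi\v{c} and Zalabov\'a \cite{GZ}, who find local solutions of first BGG equations on homogeneous parabolic geometries algebraically, with a ball rolling on a hyperbolic surface among their examples; their starting point is the normal Cartan connection. Symmetry equations for general rolling manifolds appear in \cite{CGK}. The second half of Lemma \ref{finite} is the nilpotent case of the theorem of Fernando and Kac \cite{Fe,Ka} that the elements acting locally finitely on a module form a subalgebra, and we include its standard short proof. Our contribution is to see that this argument applies to the symmetry equations, where it takes the place of prolongation, and to solve the algebraic problem that remains.

Section \ref{background} lists the textbook facts we use and describes the distribution. In Section \ref{building} we solve the symmetry equations, and in Section \ref{proof} we identify the Lie algebra of solutions.

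\section{Some background on representations and rolling}\label{background}

\subsection{Generalities from Lie theory}\label{general}
Let $K=\SO(3)\times\SO(3)$. We identify its Lie algebra $\fk$ with $\R^3\oplus\R^3$ under the cross product, and we regard elements of $\fk_\C$ as complex left-invariant vector fields on $K$. In the $j$th summand, $j=0,1$, put
\[E_j=ie_1-e_2,\qquad F_j=ie_1+e_2,\qquad H_j=2ie_3.\]
Then $[H_j,E_j]=2E_j$, $[H_j,F_j]=-2F_j$, $[E_j,F_j]=H_j$, and $\overline{E_j}=-F_j$.

\begin{definition}
For integers $m,n\geq0$, let $V_{m,n}$ be the space of complex polynomials of degree at most $m$ in $s$ and at most $n$ in $t$, with $\fk_\C$ acting by
\begin{align*}
E_0&=\partial_s,& H_0&=m-2s\partial_s,& F_0&=ms-s^2\partial_s,\\
E_1&=\partial_t,& H_1&=n-2t\partial_t,& F_1&=nt-t^2\partial_t.
\end{align*}
\end{definition}

The \emph{reversal} $(w\varphi)(s,t)=s^mt^n\varphi(1/s,1/t)$ is an involution of $V_{m,n}$. Checking on monomials gives $wE_jw=F_j$ and $wH_jw=-H_j$.

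Apart from the Poincar\'e--Birkhoff--Witt theorem, we use only the following standard facts; see \cite{Kn}.
\begin{enumerate}
\item[(A)] Every finite-dimensional $\fk_\C$-module is a direct sum of irreducible ones. The irreducible ones are the $V_{m,n}$, which are self-dual and pairwise nonisomorphic. Each integrates to $\SU(2)\times\SU(2)$, a group we identify with $K$ near the identity $e$.
\item[(B)] The only complex simple Lie algebra of dimension $14$ is the one of type $\mathrm{G}_2$. It has exactly two real forms, the compact one and the split one.
\end{enumerate}

\subsection{The rolling distribution}
A point of $M$ is a triple $(x_0,x_1,\phi)$, where $x_j$ lies on the sphere of radius $r_j$ and $\phi$ is a linear isometry from the tangent plane at $x_0$ to the tangent plane at $x_1$. A motion has no slipping if $\phi\dot x_0=\dot x_1$, and no twisting if $\phi$ carries parallel fields along $x_0$ to parallel fields along $x_1$. Reflecting one sphere preserves these conditions, so we may restrict to orientation-preserving $\phi$. Then
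\[\pi:K\to M,\qquad (A_0,A_1)\mapsto(r_0A_0e_3,\ r_1A_1e_3,\ A_1A_0^{-1})\]
identifies $M$ with the quotient of $K$ by the diagonal circle of rotations about $e_3$.

Consider a curve in $K$ with velocity $(\omega_0,\omega_1)\in\fk$, so that $\dot A_jy=A_j(\omega_j\times y)$ for $y\in\R^3$. The no-slip condition reads $r_0\,\omega_0\times e_3=r_1\,\omega_1\times e_3$. The map $\phi$ matches the two tangent frames $(A_je_1,A_je_2)$, which turn at the rates $\omega_j\cdot e_3$ relative to parallel frames, so the no-twist condition reads $\omega_0\cdot e_3=\omega_1\cdot e_3$. Therefore, with $a=1/r_0$ and $b=1/r_1$, the complexification $\Delta$ of $\pi_*^{-1}D$ is spanned by
\[X=aE_0+bE_1,\qquad Y=aF_0+bF_1,\qquad H=H_0+H_1,\]
and $H$ spans the kernel of $\pi_*$.

In particular, $K$ acts transitively on $M$ preserving $D$, so we may take $\fs$ to be the symmetry algebra at $o=\pi(e)$. For $B\in\fk$, let $B^R$ be the right-invariant field with value $B$ at $e$. The homomorphism $B\mapsto-\pi_*B^R$ from $\fk$ to $\fs$ is injective, because its kernel is an ideal of dimension at most $1$. We use it to view $\fk$ as a subalgebra of $\fs$.

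\subsection{An adapted frame}
Define
\begin{align*}
Z&=[X,Y]=a^2H_0+b^2H_1,\\
X'&=[X,Z]=-2(a^3E_0+b^3E_1),\\
Y'&=[Y,Z]=2(a^3F_0+b^3F_1).
\end{align*}
Since $a$ and $b$ are positive and distinct, $X,Y,Z,X',Y',H$ is a basis of $\fk_\C$. Writing $\kappa=2(a^2+b^2)$, we have
\begin{equation}\label{brackets}
[X,X']=[Y,Y']=0,\qquad [X,Y']=[Y,X']=\kappa Z-2a^2b^2H.
\end{equation}
Thus $X$ and $Y$ generate $\fk_\C$.

By \emph{weight} we always mean eigenvalue of $H$. In $\fk_\C$, the elements $X,X'$ have weight $2$, the elements $Z,H$ have weight $0$, and $Y,Y'$ have weight $-2$. In any module $X$ raises weights by $2$ and $Y$ lowers them by $2$, so $\ad_X^3=\ad_Y^3=0$.

\section{Building the symmetry algebra from polynomials}\label{building}

\subsection{The symmetry equations}
Let $\germs$ be the space of germs at $e$ of smooth complex functions on $K$. It is a $\fk_\C$-module under differentiation by left-invariant fields.

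\begin{definition}
For a $\fk_\C$-module $V$, let $\Sol(V)$ be the space of pairs $(f,g)\in V\times V$ such that $f$ has weight $-2$, $g$ has weight $2$, and
\begin{equation}\label{system}
Xg=0,\qquad Yf=0,\qquad Xf=Yg.
\end{equation}
(The zero vector has every weight.)
\end{definition}

\begin{lemma}\label{equations}
There is a linear isomorphism $\Sol(\germs)\to\fs_\C$ sending $(f,g)$ to $\pi_*v$, where
\begin{equation}\label{field}
v=pX+qY+hZ+fX'+gY'
\end{equation}
and
\begin{equation}\label{coeffs}
h=-Yg,\qquad p=Yh+\kappa f,\qquad q=-Xh-\kappa g.
\end{equation}
\end{lemma}

\begin{proof}
Every germ of a complex vector field at $o$ has a unique lift $v$ of the form \eqref{field}. Conversely, a germ $v$ of this form is a lift exactly when $[H,v]=0$, that is, when $p,f$ have weight $-2$, $h$ has weight $0$, and $q,g$ have weight $2$. Its projection then preserves $D$ exactly when $[X,v]$ and $[Y,v]$ lie in $\Delta$. By \eqref{brackets}, modulo $\Delta$,
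\begin{align*}
[X,v]&\equiv(Xh+q+\kappa g)\,Z+(Xf+h)\,X'+(Xg)\,Y',\\
[Y,v]&\equiv(Yh-p+\kappa f)\,Z+(Yf)\,X'+(Yg+h)\,Y'.
\end{align*}
The vanishing of these six coefficients is equivalent to \eqref{system} and \eqref{coeffs}. By \eqref{coeffs}, the weight conditions on $h,p,q$ follow from those on $f,g$.
\end{proof}

\subsection{Reduction to finite dimensions}
The next lemma is what allows us to treat arbitrary smooth germs algebraically.

\begin{lemma}\label{finite}
If $(f,g)\in\Sol(\germs)$, then the submodule $W\subset\germs$ generated by $f$ and $g$ is finite-dimensional.
\end{lemma}

\begin{proof}
Since $Xg=0$, induction on $j$ gives
\begin{equation}\label{commute}
X^jYg=(\ad_X^jY)\,g.
\end{equation}
Hence $X^4f=X^3Yg=0$. In the same way, $Y^4g=Y^3Xf=(\ad_Y^3X)f=0$. So for $A\in\{X,Y\}$, both $f$ and $g$ are killed by $A^4$. The identity
\[A^NB=\sum_{j=0}^2\binom Nj(\ad_A^jB)\,A^{N-j}\qquad(B\in\fk_\C,\ N\geq2)\]
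shows that the vectors killed by some power of $A$ form a submodule. Thus $A$ acts locally nilpotently on $W$, so $e^{\tau A}$ is a well-defined invertible operator on $W$ for $\tau\in\R$. The same identity gives $e^{\tau A}Be^{-\tau A}=e^{\tau\ad_A}B$ as operators on $W$.

It follows that the set $\mathcal N$ of elements of $\fk_\C$ acting locally nilpotently on $W$ is stable under $e^{\tau\ad_X}$ and $e^{\tau\ad_Y}$. Differentiating at $\tau=0$, we see that the span of $\mathcal N$ is stable under $\ad_X$ and $\ad_Y$. This span contains the generators $X$ and $Y$, so it is all of $\fk_\C$. Choose a basis $B_1,\dots,B_6$ of $\fk_\C$ from $\mathcal N$. By the Poincar\'e--Birkhoff--Witt theorem,
\[W=\C[B_1]\cdots\C[B_6]\,(\C f+\C g),\]
and each $\C[B_j]$ takes finite-dimensional subspaces of $W$ to finite-dimensional subspaces.
\end{proof}

For a finite-dimensional module $V$, with $\varphi\in V$ and $\lambda\in V^*$, let $c_{\lambda,\varphi}\in\germs$ be the matrix coefficient $x\mapsto\lambda(x\varphi)$. For $B\in\fk$, we have
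\begin{equation}\label{leftright}
Bc_{\lambda,\varphi}=c_{\lambda,B\varphi},\qquad B^Rc_{\lambda,\varphi}=c_{\lambda\circ B,\varphi}.
\end{equation}

\begin{corollary}\label{decomposition}
The map $\lambda\otimes(f,g)\mapsto(c_{\lambda,f},c_{\lambda,g})$ induces an isomorphism of $\fk$-modules
\[\bigoplus_{m,n\geq0}V_{m,n}^*\otimes\Sol(V_{m,n})\cong\fs_\C,\]
where $\fk$ acts on the factors $V_{m,n}^*$ on the left and by the bracket on the right.
\end{corollary}

\begin{proof}
Let $V$ be finite-dimensional and let $\iota:V\to\germs$ be a module homomorphism. For $x$ near $e$, define $\lambda_x\in V^*$ by $\lambda_x(\varphi)=(\iota\varphi)(x)$. Along $x=\exp(\tau B)$ it satisfies the linear equation $\frac{d}{d\tau}\lambda_x=\lambda_x\circ B$, so $\iota\varphi=c_{\lambda_e,\varphi}$. Together with \eqref{leftright}, this identifies $\Hom_{\fk_\C}(V,\germs)$ with $V^*$.

By (A), the sum of all finite-dimensional submodules of $\germs$ is therefore $\bigoplus V_{m,n}^*\otimes V_{m,n}$, with left-invariant fields acting on the second factors. By Lemma \ref{finite}, both components of any solution lie in this sum. Hence $\Sol(\germs)=\bigoplus V_{m,n}^*\otimes\Sol(V_{m,n})$, and Lemma \ref{equations} gives the isomorphism.

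Right-invariant fields commute with left-invariant ones, so bracketing \eqref{field} with $-B^R$ just applies $-B^R$ to each coefficient. By \eqref{leftright}, this is the dual action on $V_{m,n}^*$.
\end{proof}

\subsection{Where the ratio comes from}
It remains to solve \eqref{system} in polynomials. Put $\ell=bs-at$.

\begin{proposition}\label{solutions}
The space $\Sol(V_{m,n})$ is one-dimensional in the following cases, and zero in all others:
\begin{itemize}
\item $(m,n)=(2,0)$ or $(0,2)$;
\item $(m,n)=(3,1)$ and $b=3a$;
\item $(m,n)=(1,3)$ and $a=3b$.
\end{itemize}
In the last two cases, it is spanned by a pair $(f,g)$ with $g=\ell$.
\end{proposition}

\begin{proof}
Reversal exchanges $X$ with $Y$ and negates weights. So the conditions other than $Xf=Yg$ say that $g$ and $wf$ have weight $2$ and are killed by $X=a\partial_s+b\partial_t$. Weight $2$ means homogeneous of degree $d$, where $m+n=2d+2$, and a homogeneous polynomial of degree $d$ killed by $X$ is a multiple of $\ell^d$. Thus $\Sol(V_{m,n})=0$ unless $d$ is an integer with $0\leq d\leq\min(m,n)$, and in that case
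\[g=\alpha\,\ell^d,\qquad f=\beta\,w(\ell^d)\qquad(\alpha,\beta\in\C).\]
The remaining equation $Xf=Yg$ becomes $\beta\,wP=\alpha P$, where
\[P=Y\ell^d=(ams+bnt)\,\ell^d-d\,ab\,(s^2-t^2)\,\ell^{d-1}.\]
We have
\[P(b,a)=(d+2)\,ab\,(b^2-a^2)^d\neq0.\]
So $\Sol(V_{m,n})$ is one-dimensional, spanned by a solution with $\alpha=1$, if $P$ and $wP$ are proportional, and it is zero otherwise.

Because $P$ is homogeneous, $(wP)(a,b)=a^mb^nP(1/a,1/b)$ is a nonzero multiple of $P(b,a)$. If $d\geq2$, however, then $\ell$ divides $P$, so $P(a,b)=0$, and the two polynomials are not proportional. This leaves $d=0$ and $d=1$, which give six cases:
\[\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
(m,n)&P&wP\\ \hline
(2,0)&2as&2as\\
(0,2)&2bt&2bt\\
(1,1)&as+bt&bs+at\\
(2,2)&ab(s^2-t^2)+2(b^2-a^2)st&-ab(s^2-t^2)+2(b^2-a^2)st\\
(3,1)&2ab\,s^2+(b^2-3a^2)st&(b^2-3a^2)s^2+2ab\,st\\
(1,3)&(3b^2-a^2)st-2ab\,t^2&-2ab\,st+(3b^2-a^2)t^2
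\end{array}\]
The polynomials agree in the first two rows. They are not proportional in the next two, since $a^2\neq b^2$. For $(3,1)$, they are proportional exactly when
\[0=(b^2-3a^2)^2-4a^2b^2=(b^2-a^2)(b^2-9a^2),\]
that is, when $b=3a$. The case $(1,3)$ is the same with $a$ and $b$ exchanged.
\end{proof}

\section{Proof of the main theorem}\label{proof}

Corollary \ref{decomposition} and Proposition \ref{solutions} determine $\fs_\C$ as a $\fk$-module for every ratio. We now read off the Lie algebra.

\subsection{The ratio 1:3 gives the split form of \texorpdfstring{$\mathrm{G}_2$}{G2}}
Exchanging the spheres if necessary, suppose that $r_0=3r_1$, so $b=3a$. Then $\fs_\C\cong V_{2,0}\oplus V_{0,2}\oplus V_{3,1}$ has dimension $14$. The first two summands are the two simple ideals of $\fk_\C$. Call the third summand $\fm$. One element of $\fm$ will tell us all we need about the bracket.

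\begin{lemma}\label{eigenvalue}
There is an element of $\fs\cap\fm$ whose adjoint action on $\fs$ has a nonzero real eigenvalue.
\end{lemma}

\begin{proof}
Take $(f,g)\in\Sol(V_{3,1})$ with $g=\ell$, and define $h,p,q\in V_{3,1}$ by \eqref{coeffs}. Let $\lambda\in V_{3,1}^*$ send a polynomial to its constant term. Let $v$ be the field \eqref{field} with coefficients $c_{\lambda,p},\dots,c_{\lambda,g}$, so that $\pi_*v\in\fm$.

The functional $\lambda$ kills every weight vector of weight less than $4$. Since $p,q,h,f,g$ have weights at most $2$, we get $v_e=0$. Among the images of these five polynomials under $X$ and $Y$, only $Xg=0$ and $Xq$ have weight $4$. By \eqref{coeffs} and \eqref{commute},
\[Xq=X^2Yg=X'\ell=2ab(b^2-a^2)=:\mu,\]
which is real and nonzero. Hence $[X,v]_e=\mu Y$ and $[Y,v]_e=0$. Conjugating and using $\overline X=-Y$ gives $[Y,\bar v]_e=\mu X$ and $[X,\bar v]_e=0$. So the real field $u=v+\bar v$ and the real element $B=-i(X+Y)\in\fk$ satisfy
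\[u_e=0,\qquad [B,u]_e=\mu B.\]
Because $u_e=0$, the vector $[\xi,u]_e$ depends only on $\xi_e$, so also $[u,B^R]_e=-\mu B$.

Now $\pi_*u\in\fs$ vanishes at $o$, so $\ad_{\pi_*u}$ preserves the kernel of the surjective evaluation map $\fs\to T_oM$. We have just shown that the induced map on $T_oM$ has the eigenvector $\pi_*B\neq0$ with eigenvalue $-\mu$. Hence $-\mu$ is an eigenvalue of $\ad_{\pi_*u}$ on $\fs$. Finally, $\fm$ is the only irreducible submodule of dimension $8$, so it is stable under conjugation, and $\pi_*u\in\fm$.
\end{proof}

\begin{proposition}\label{split}
If $r_0/r_1\in\{3,\frac13\}$, then $\fs$ is the split real form of type $\mathrm{G}_2$.
\end{proposition}

\begin{proof}
A nonzero ideal of $\fs_\C$ is a $\fk$-submodule, so it contains one of the three nonisomorphic irreducible summands. Both simple ideals of $\fk_\C$ act nontrivially on $\fm$, so in every case the ideal meets $\fm$, and therefore contains $\fm$.

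Elements of an abelian ideal are $\ad$-nilpotent, so by Lemma \ref{eigenvalue} there is no nonzero abelian ideal. Thus $\fs_\C$ is semisimple, and it is simple because any two nonzero ideals intersect nontrivially. By (B), it has type $\mathrm{G}_2$. In the compact form, every adjoint operator is skew for the definite Killing form and so has only imaginary eigenvalues. Lemma \ref{eigenvalue} rules this out, so $\fs$ is the split form.
\end{proof}

\begin{remark}
The decomposition above is the classical branching of $\mathrm{G}_2$ to $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$. The nonzero joint eigenvalues of $(H_0,H_1)$ on $\fs_\C$ are $(\pm2,0)$, $(0,\pm2)$, $(\pm1,\pm1)$, and $(\pm3,\pm1)$, which are the twelve roots.
\end{remark}

\subsection{The remaining ratios}
The same computation settles the other half of the theorem.

\begin{corollary}\label{other}
If $r_0/r_1\notin\{3,1,\frac13\}$, then $\fs=\fk\cong\so(3)\oplus\so(3)$.
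\end{corollary}

\begin{proof}
By Corollary \ref{decomposition} and Proposition \ref{solutions}, $\fs_\C\cong V_{2,0}\oplus V_{0,2}$. So $\fs$ has dimension $6$ and equals its subalgebra $\fk$.
\end{proof}

Proposition \ref{split} and Corollary \ref{other} together prove the theorem.

\begin{thebibliography}{99}

\bibitem{Ag} A.~A. Agrachev, \emph{Rolling balls and octonions}, Proc. Steklov Inst. Math. \textbf{258} (2007), 13--22.

\bibitem{AN} D.~An and P.~Nurowski, \emph{Twistor space for rolling bodies}, Comm. Math. Phys. \textbf{326} (2014), 393--414.

\bibitem{BH} J.~C. Baez and J.~Huerta, \emph{$\mathrm{G}_2$ and the rolling ball}, Trans. Amer. Math. Soc. \textbf{366} (2014), 5257--5293.

\bibitem{BM} G.~Bor and R.~Montgomery, \emph{$\mathrm{G}_2$ and the rolling distribution}, Enseign. Math. \textbf{55} (2009), 157--196; arXiv:math/0612469.

\bibitem{Ca} \'E.~Cartan, \emph{Les syst\`emes de Pfaff \`a cinq variables et les \'equations aux d\'eriv\'ees partielles du second ordre}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{27} (1910), 109--192.

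\bibitem{CGK} Y.~Chitour, M.~Godoy Molina, and P.~Kokkonen, \emph{Symmetries of the rolling model}, arXiv:1301.2579.

\bibitem{Er} J.~W. Erickson, \emph{A kinematic explanation of the 1:3 ratio for rolling spheres and the exceptional simple Lie group of rank two}, arXiv:2608.14442.

\bibitem{Fe} S.~L. Fernando, \emph{Lie algebra modules with finite-dimensional weight spaces, I}, Trans. Amer. Math. Soc. \textbf{322} (1990), 757--781.

\bibitem{GZ} J.~Gregorovi\v{c} and L.~Zalabov\'a, \emph{First BGG operators via homogeneous examples}, arXiv:2107.10668.

\bibitem{HT} J.-M. Hwang and D.~The, \emph{Symmetries of $(2,3,5)$-distributions and associated Legendrian cone structures}, arXiv:2408.11459.

\bibitem{Ka} V.~G. Kac, \emph{Constructing groups associated to infinite-dimensional Lie algebras}, in: Infinite Dimensional Groups with Applications, MSRI Publ. 4, Springer, 1985, 167--216.

\bibitem{Kn} A.~W. Knapp, \emph{Lie Groups Beyond an Introduction}, 2nd ed., Progress in Mathematics 140, Birkh\"auser, 2002.

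\bibitem{Ta} N.~Tanaka, \emph{On differential systems, graded Lie algebras and pseudo-groups}, J. Math. Kyoto Univ. \textbf{10} (1970), 1--82.

\bibitem{Th} D.~The, \emph{A Cartan-theoretic classification of multiply-transitive $(2,3,5)$-distributions}, arXiv:2205.03387.

\bibitem{Ze} I.~Zelenko, \emph{On variational approach to differential invariants of rank two distributions}, Differential Geom. Appl. \textbf{24} (2006), 235--259.

\end{thebibliography}

\end{document}
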